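\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Et}{\widetilde{\mathcal E}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Quasistatic limit without monotonicity of the toughness]{On the quasistatic limit for the debonding of a thin film without monotonicity assumptions on the toughness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the slow-loading limit of a one-dimensional debonding model which couples the damped wave equation with Griffith's criterion. Riva identified the limit for toughnesses $\kappa$ such that $x^2\kappa(x)$ has positive derivative. We remove this assumption. For a locally Lipschitz toughness, every limit front obeys Griffith's law and jumps along heteroclinic orbits of the dynamic problem, which account for all the energy lost after the initial layer. If the toughness is piecewise $C^1$ and the loading is monotone or generic, the limit is unique and is a function of the largest load applied so far. For a Lipschitz toughness, on the contrary, the fronts may fail to converge, even with fixed affine data. We also prove the $W^{1,1}$ convergence of the fronts conjectured by Riva, provided the loadings converge strongly.
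\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Quasistatic models of fracture rest on the expectation that a slowly loaded body stays close to equilibrium. For a nonconvex energy this principle does not determine the evolution: equilibria lose stability, the crack jumps, and the point of arrest is decided by the dynamics that was neglected. For damped systems in finite dimension, the jumps are known to follow heteroclinic orbits of the equation with frozen load \cite{Ago,ScilSol}. For abstract rate-independent systems with inertia they have been described by a variational cost \cite{RSS1,RSS2}. Here we address the question for a debonding model, in which the domain of the wave equation is itself unknown.

A film glued to a rigid substrate is lifted at one end by a loading $w$. The debonded region $(0,\ell(t))$ and the vertical displacement $u$ satisfy
\begin{equation}\label{wave}
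u_{tt}-u_{xx}+\nu u_t=0\quad\text{for }0<x<\ell(t),\qquad u(t,0)=w(t),\qquad u(t,\ell(t))=0,
\end{equation}
together with Griffith's criterion
\begin{equation}\label{Griffith}
0\le\dot\ell<1,\qquad G\le\kappa(\ell),\qquad (G-\kappa(\ell))\dot\ell=0,\qquad\text{where } G=\tfrac12(1-\dot\ell^2)\,u_x(t,\ell(t))^2 .
\end{equation}
Here $\nu$ is a friction coefficient and $\kappa$ is the toughness of the glue. Well-posedness is established in \cite{DMLN,RivNar,RivCD}. We denote by $(u_\eps,\ell_\eps)$ the solution with the slow loading $w^\eps(\eps t)$, initial length $\ell_0$, initial displacement $u_0^\eps$ and initial velocity $\eps u_1^\eps$. The problem is to find the limit as $\eps\to0^+$ of
\[
u^\eps(t,x):=u_\eps(t/\eps,x),\qquad \ell^\eps(t):=\ell_\eps(t/\eps).
\]

For $\nu=0$, examples with piecewise constant toughness are studied in \cite{DMC,LBDM}, and the limit need not be quasistatic \cite{LazNar}. For $\nu>0$, Riva \cite{Riv} proved that limit evolutions are stable and satisfy an energy balance up to a defect measure $\mu$. He identified the limit when
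\[
\Phi(x):=x\sqrt{2\kappa(x)}
\]
has positive derivative almost everywhere. The front then jumps at time zero to a position $\ell_1$, determined by the problem with frozen load, and is continuous afterwards. He left open the description of $\mu$, the selection of the limit when $\Phi$ is not monotone, and the convergence of the fronts in $W^{1,1}_{\rm loc}$ \cite[Remark 4.21 and Section 5]{Riv}. The later papers \cite{MRT,RivCoh} treat quasistatic debonding by global minimisation, and we know of no progress on these three questions.

We answer them as follows. In the class of locally Lipschitz toughnesses considered in \cite{Riv}, the front of any limit evolution advances either at the critical load $|w|=\Phi(\ell)$ or along heteroclinic orbits of \eqref{wave}--\eqref{Griffith}, and $\mu$ is purely atomic (Theorem~\ref{general}). If $\kappa$ is piecewise $C^1$, with no monotonicity or nondegeneracy condition on $\Phi$, there is a nondecreasing function $\Lambda$, depending only on $\kappa$, $\nu$ and $\ell_1$, such that
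\[
\lim_{\eps\to0^+}\ell^\eps(t)=\Lambda\Big(\max_{[0,t]}|w|\Big)
\]
whenever $\Lambda$ is continuous at this value (Theorem~\ref{main}). The only requirement on the loading is that it does not turn back exactly at one of countably many critical levels. Piecewise $C^1$ cannot be replaced by Lipschitz: we construct a toughness for which $\ell^\eps(t)$ has no limit on a whole interval of times (Theorem~\ref{counter}). Finally, the $W^{1,1}_{\rm loc}$ convergence holds if the loadings converge strongly, in particular if they do not depend on $\eps$, and may fail otherwise (Theorem~\ref{velocity} and Remark~\ref{weakload}).

The proofs use the Riemann invariants of \eqref{wave}, which solve the Goldstein--Taylor system. In Section~\ref{sec1} we recall the known results and obtain compactness from the reflection law at the front. Section~\ref{sec2} introduces heteroclinic orbits and the notion of limit evolution. In Section~\ref{sec3} we prove a Lyapunov estimate and deduce that at most one orbit leaves an equilibrium. Section~\ref{sec4} contains the four theorems.

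\section*{Notations}
Throughout, $\nu>0$, $\ell_0>0$, and $\kappa\colon[\ell_0,+\infty)\to(0,+\infty)$ is locally Lipschitz and not integrable, as in \cite{Riv}. We put
\[
\alpha:=\nu/2,\qquad \sigma:=\sqrt{2\kappa},\qquad \Phi(x)=x\sigma(x),\qquad w_*(t):=\max_{[0,t]}|w| .
\]
A dot denotes the derivative of a function of one variable, $z_+$ is the positive part of $z$, and $\ell^\pm$ are the one-sided limits of $\ell$. Functions defined for $0<x<\ell(t)$ are extended by zero, and $\|\cdot\|$ is the $L^2$ norm in $x$. For functions named $p,q,f,g$, the subscripts $0$ and $\ell$ denote traces at $x=0$ and on the front. Given a front $\ell$, we set
\[
\varphi(t):=t-\ell(t),\qquad \psi(t):=t+\ell(t),\qquad \tau:=\psi^{-1}\circ\varphi .
\]
A signal that reaches the front at time $t$ left it at time $\tau(t)$. The map $\tau$ is $1$-Lipschitz, and $t-\tau(t)=\ell(t)+\ell(\tau(t))\ge2\ell_0$. The positive constants $c,C$ may change from line to line.

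\section{Dynamic evolutions}\label{sec1}
A \emph{dynamic evolution} on an interval $I$, with loading $w\in H^1_{\rm loc}(I)$, is a solution $(u,\ell)$ of \eqref{wave}--\eqref{Griffith} with $\ell\ge\ell_0$ Lipschitz and $u\in C^0(I;H^1(0,+\infty))\cap C^1(I;L^2(0,+\infty))$. We associate with it
\[
p:=u_t-u_x,\qquad q:=-u_t-u_x,\qquad \mc E:=\frac12\int_0^\ell(u_t^2+u_x^2)\d x,
\]
and the modified energy of \cite{Riv},
\[
\Et:=\mc E-\frac{w^2}{2\ell}=\frac14\int_0^\ell\Big[\Big(p-\frac w\ell\Big)^2+\Big(q-\frac w\ell\Big)^2\Big]\d x .
\]

\begin{thm}[\cite{RivNar,RivCD}]\label{wellposed}
Let $w\in H^1_{\rm loc}([0,+\infty))$, $u_0\in H^1(0,\ell_0)$ and $u_1\in L^2(0,\ell_0)$, with $u_0(0)=w(0)$ and $u_0(\ell_0)=0$. There is exactly one dynamic evolution on $[0,+\infty)$ with $(u,u_t,\ell)=(u_0,u_1,\ell_0)$ at $t=0$. It satisfies the energy balance, which for $s\le t$ can be written as
\begin{equation}\label{balance}
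\Et(t)+\nu\int_s^t\|u_t\|^2=\Et(s)+\int_s^t\frac{w^2-\Phi(\ell)^2}{2\ell^2}\,\dot\ell-\int_s^t\dot w\Big(u_x(\cdot,0)+\frac w\ell\Big).
\end{equation}
If the data converge strongly in these spaces and the toughnesses converge locally uniformly, within the class above, then the fronts converge locally uniformly.
\end{thm}

For the slowly loaded problem we take data as in this theorem and assume:
\begin{itemize}
\item[(H)] $w^\eps\rightharpoonup w$ in $H^1(0,T)$ for all $T>0$, $\ u_0^\eps\to u_0$ in $H^1(0,\ell_0)$, $\ \eps u_1^\eps\to u_1$ in $L^2(0,\ell_0)$.
\end{itemize}
Let $\tilde\ell$ be the front with data $u_0,u_1$ and constant loading $w(0)$. We define
\[
\ell_1:=\lim_{t\to+\infty}\tilde\ell(t),
\]
which is finite by \eqref{balance}, because $\kappa$ is not integrable. The next statement collects Proposition~3.3, Corollaries~3.4 and~4.4, Theorem~4.5 and Proposition~4.6 of \cite{Riv}. None of them requires monotonicity of $\Phi$.

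\begin{thm}[\cite{Riv}]\label{known}
Assume {\rm(H)}. For every $T>0$, the front and the energy of $(u_\eps,\ell_\eps)$ are bounded on $[0,T/\eps]$ uniformly for small $\eps$, and
\begin{equation}\label{bordo}
u^\eps_x(\cdot,0)+w^\eps/\ell^\eps\to0\quad\text{in }L^2(0,T).
\end{equation}
Let $\eps_n\to0$ be such that $\ell^{\eps_n}\to\ell$ pointwise; by Helly's theorem, every sequence tending to zero has such a subsequence. Then $|w(t)|\le\Phi(\ell^+(t))$ for $t\ge0$. At each continuity point $t>0$ of $\ell$, along $\eps=\eps_n$,
\begin{equation}\label{convu}
\eps u^\eps_t(t,\cdot)\to0\ \text{ in }L^2(0,+\infty),\qquad u^\eps(t,x)\to w(t)\Big(1-\frac x{\ell(t)}\Big)_+\ \text{ in }H^1(0,+\infty).
\end{equation}
\end{thm}

In terms of $p$ and $q$, problem \eqref{wave} reads
\begin{equation}\label{GT}
\begin{gathered}
p_t+p_x=\alpha(q-p),\qquad q_t-q_x=\alpha(p-q),\\
p_0-q_0=2\dot w,\qquad (1-\dot\ell)p_\ell=(1+\dot\ell)q_\ell=:j .
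\end{gathered}
\end{equation}
The traces exist because $p$ and $q$ are absolutely continuous along almost every characteristic of the respective family. Since $2G=p_\ell q_\ell$, Griffith's criterion becomes
\begin{equation}\label{jlaw}
|j|\le\sigma(\ell)\sqrt{1-\dot\ell^2},\qquad\text{with equality where }\dot\ell>0 .
\end{equation}
Solving for $q_\ell$ and $\dot\ell$, we get
\begin{equation}\label{reflect}
\dot\ell=\frac{(p_\ell^2-\sigma(\ell)^2)_+}{p_\ell^2+\sigma(\ell)^2},\qquad q_\ell=\beta(p_\ell,\ell),\qquad
\beta(z,x):=\begin{cases}z,&|z|\le\sigma(x),\\ \sigma(x)^2/z,&|z|>\sigma(x).\end{cases}
\end{equation}
Note that $|\beta(z,x)|\le\sigma(x)$ and $|\beta(z,x)-\beta(z',x')|\le|z-z'|+2|\sigma(x)-\sigma(x')|$.

Next let $P:=p+\alpha u$ and $Q:=q-\alpha u$, which corresponds to the substitution $e^{\alpha t}u$ of \cite{RivNar}. Then $P_t+P_x+\alpha P=\alpha^2u$ and $Q_t-Q_x+\alpha Q=-\alpha^2u$. As long as the characteristics involved stay in the time interval $I$, we obtain, with $s=\psi^{-1}(t+x)$,
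\begin{equation}\label{PQ}
\begin{aligned}
Q(t,x)&=e^{-\alpha(\ell(s)-x)}q_\ell(s)-\alpha^2\int_x^{\ell(s)}e^{-\alpha(y-x)}u(t+x-y,y)\d y,\\
P(t,x)&=e^{-\alpha x}\big[Q(\cdot,0)+2\dot w+2\alpha w\big](t-x)+\alpha^2\int_0^xe^{-\alpha(x-y)}u(t-x+y,y)\d y .
\end{aligned}
\end{equation}
In particular, writing $\tau=\tau(t)$ and $\varphi=\varphi(t)$,
\begin{equation}\label{renewal}
p_\ell(t)=e^{-\alpha(t-\tau)}\beta(p_\ell(\tau),\ell(\tau))+2e^{-\alpha\ell(t)}\dot w(\varphi)+R(t),
\end{equation}
where
\[
R(t):=e^{-\alpha\ell(t)}\Big[2\alpha w(\varphi)+\alpha^2\int_0^{\ell(t)}e^{\alpha y}u(\varphi+y,y)\d y-\alpha^2\int_0^{\ell(\tau)}e^{-\alpha y}u(\varphi-y,y)\d y\Big].
\]

We call a dynamic evolution \emph{complete} if it is defined on $\R$, its loading is constant, and its energy and front are bounded. In this case $p_\ell$ is bounded by \eqref{renewal}, and it is the fixed point of a contraction of $L^\infty(\R)$ which preserves continuous functions. Hence $p$ and $q$ are bounded and continuous up to the boundary.

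\begin{lemma}\label{compact}
Let $(u_n,\ell_n)$ be dynamic evolutions on $(-T_n,T_n)$, with $T_n\to+\infty$ and with uniformly bounded energies and fronts. Suppose that the loadings satisfy $w_n(0)\to W$ and $\dot w_n\to0$ in $L^2_{\rm loc}(\R)$. Then a subsequence converges to a complete evolution $(u,\ell)$ with load $W$, in the sense that $\ell_n\to\ell$ locally uniformly and $(p_n,q_n)(t,\cdot)\to(p,q)(t,\cdot)$ in $L^2$ for every $t$.
\end{lemma}
\begin{proof}
The functions $u_n$ are bounded in $L^\infty(H^1)\cap W^{1,\infty}(L^2)$, so they are equibounded and equicontinuous. Along a subsequence, $u_n\to u$ and $\ell_n\to\ell$ locally uniformly. Define $\tau$ and $R$ from $(u,\ell,W)$. Then $\tau_n\to\tau$ and $R_n\to R$ locally uniformly. Let $z$ be the bounded continuous solution of
\[
z(t)=e^{-\alpha(t-\tau(t))}\beta\big(z(\tau(t)),\ell(\tau(t))\big)+R(t),
\]
and let $z_n$ be the trace of $p_n$ on the front.

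Since $\beta$ is bounded, \eqref{renewal} gives $|z_n|\le C+2|\dot w_n\circ\varphi_n|$. By \eqref{reflect}, $1/\dot\varphi_n\le C(1+|\dot w_n\circ\varphi_n|^2)$. Therefore $|\varphi_n^{-1}(N)|\le C|N|+o(1)$, uniformly over the measurable subsets $N$ of a bounded interval. As $\psi_n$ is $2$-Lipschitz, composition with $\varphi_n$ or with $\tau_n$ preserves local convergence to zero in measure.

The functions $d_n:=|\beta(z_n,\ell_n)-\beta(z,\ell)|$ are uniformly bounded. By \eqref{renewal} and the continuity of $z$,
\[
\max\{d_n,|z_n-z|\}\le e^{-\nu\ell_0}\,d_n\circ\tau_n+r_n,\qquad r_n\to0\text{ locally in measure}.
\]
Iterating $k$ times, we bound the left-hand side by $Ce^{-k\nu\ell_0}$ plus a term which tends to zero locally in measure. Since $k$ is arbitrary, $z_n\to z$ locally in measure, and \eqref{reflect} passes to the limit. The maps $\psi_n$ are uniformly bi-Lipschitz and $\beta$ is bounded, so for every $t$ the formulas \eqref{PQ} also pass to the limit, in $L^2$. The limits $p,q$ are continuous, with traces $z$ and $\beta(z,\ell)$ on the front. Hence $(u,\ell)$ is a complete evolution.
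\end{proof}

\section{Quasistatic evolutions with transitions}\label{sec2}
The pair $u=W(1-x/a)_+$, $\ell\equiv a$ is a complete evolution exactly when $|W|\le\Phi(a)$. We then call it a \emph{stable equilibrium}. A \emph{transition from $a$ to $b$} is a complete evolution with $\ell(-\infty)=a<b=\ell(+\infty)$. By the symmetry $u\mapsto-u$, the sign of the load plays no role. The next lemma shows that transitions are heteroclinic orbits.

\begin{lemma}\label{hetero}
Consider a complete evolution with load $W$, and let $a=\ell(-\infty)$, $b=\ell(+\infty)$. Then $\Et(t)\to0$ as $|t|\to+\infty$, $\ |W|\le\min\{\Phi(a),\Phi(b)\}$, and
\begin{equation}\label{cost}
\Et(t)+\nu\int_{-\infty}^t\|u_t\|^2=\int_a^{\ell(t)}\frac{W^2-\Phi(x)^2}{2x^2}\d x .
\end{equation}
If $a=b$, the evolution is a stable equilibrium. If $a<b$, then $|W|=\Phi(a)$, and every right neighbourhood of $a$ contains points where $\Phi<\Phi(a)$.
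\end{lemma}
\begin{proof}
By \eqref{balance}, $\|u_t\|^2$ is integrable on $\R$. Apply Lemma~\ref{compact} to translates by times $t_n\to\pm\infty$. Every limit has $u_t=0$ and constant front, so it is a stable equilibrium. This proves the first two claims, and \eqref{cost} follows from \eqref{balance}. If $a=b$, then $\Et\equiv0$.

Suppose that $\Phi\ge|W|$ on $[a,a+\delta]$. By \eqref{cost}, as long as $\ell\le a+\delta$ we have $p=q$, and hence $\dot\ell=0$ by \eqref{reflect}. Thus $\ell\equiv a$. This proves the last claim.
\end{proof}

Transitions also obey a maximum principle.

\begin{lemma}\label{maxprinc}
Consider a transition from $a$ with positive load. For $s\ge0$, the function $\mc H_s:=\int_0^\ell[(p-s)_++(q-s)_+]\d x$ satisfies
\begin{equation}\label{entropy}
\dot{\mc H}_s\le\big(j-(1+\dot\ell)s\big)_+-\big(j-(1-\dot\ell)s\big)_+\le0,\qquad \mc H_s(-\infty)=2a(\sigma(a)-s)_+ .
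\end{equation}
Moreover,
\begin{equation}\label{bounds}
\frac1{\sigma(a)}\min_{[a,\ell(t)]}\sigma^2\ \le\ p(t,x),\,q(t,x)\ \le\ \sigma(a)\qquad\text{for }0\le x\le\ell(t).
\end{equation}
\end{lemma}
\begin{proof}
Let $\chi$ be convex. Since $(\dot\chi(p)-\dot\chi(q))(q-p)\le0$ and $p_0=q_0$, system \eqref{GT} gives
\[
\frac{\mathrm d}{\mathrm dt}\int_0^\ell[\chi(p)+\chi(q)]\d x\le(1+\dot\ell)\chi(q_\ell)-(1-\dot\ell)\chi(p_\ell).
\]
As $t\to-\infty$, both $p$ and $q$ tend in $L^2$ to $W/a=\sigma(a)$. The choice $\chi(z)=(z-s)_+$ gives \eqref{entropy}, and with $s=\sigma(a)$ it gives the upper bound. For $\chi(z)=(-z)_+$ the right-hand side vanishes, so $p,q\ge0$.

Finally take $\chi(z)=(s-z)_+$, where $s\le\sigma(a)$ is the left-hand side of \eqref{bounds}. Up to time $t$, either $\dot\ell=0$ and $q_\ell=p_\ell$, or $q_\ell=\sigma(\ell)^2/p_\ell\ge s$. In both cases the right-hand side is nonpositive, and the lower bound follows.
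\end{proof}

A \emph{gap} of a closed set $S\subset[\ell_0,+\infty)$ is a bounded component of $\R\setminus S$. We say that $S$ is \emph{admissible} if, for each gap $(a,b)$, there is a transition from $a$ to $b$.

\begin{defi}\label{defqs}
Let $\ell\colon(0,+\infty)\to[\ell_1,+\infty)$ be nondecreasing, and let
\[
\theta(x):=\inf\{t>0\mid \ell(t)>x\},\qquad \ell_1\le x<\sup\ell .
\]
We call $\ell$ a \textbf{quasistatic evolution with transitions}, starting from $\ell_1$ and with loading $w$, if there is an admissible set $S_\ell$, with $\min S_\ell=\ell_1$ and $\sup S_\ell=\sup\ell$, such that:
\begin{itemize}
\item[(S)] $|w(t)|\le\Phi(\ell^+(t))$ for every $t\ge0$;
\item[(A)] $|w(\theta(x))|=\Phi(x)$ for every $x\in S_\ell$ with $x<\sup\ell$;
\item[(J)] $\theta$ is constant on each gap of $S_\ell$.
\end{itemize}
\end{defi}
Conditions (S) and (A) are Griffith's stability and activation conditions. The exit time $\theta$ is nondecreasing and right continuous. Thus (J) says that a gap $(a,b)$ is crossed within a jump at time $\theta(a)$, and it implies $\ell^\pm(t)\in S_\ell$.

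\begin{prop}\label{atomic}
Let $\ell$ be as in Definition~\ref{defqs}. For each gap $(a,b)$, let $\mc D(a,b):=\nu\int_\R\|u_t\|^2$ be the energy dissipated by friction along a transition from $a$ to $b$. Then for every $t\ge0$
\[
\frac{w(t)^2}{2\ell^+(t)}+\int_{\ell_1}^{\ell^+(t)}\kappa\d x-\int_0^t\frac{w\dot w}{\ell}\d s+\sum_{\theta(a)\le t}\mc D(a,b)=\frac{w(0)^2}{2\ell_1}.
\]
\end{prop}
\begin{proof}
Write $1/\ell(s)=1/\ell_1-\int_{\ell_1}^{\ell(s)}x^{-2}\d x$. By Fubini's theorem,
\[
\int_0^t\frac{w\dot w}{\ell}\d s=\frac{w(t)^2}{2\ell^+(t)}-\frac{w(0)^2}{2\ell_1}+\int_{\ell_1}^{\ell^+(t)}\frac{w(\theta(x))^2}{2x^2}\d x .
\]
The last integrand equals $\kappa$ on $S_\ell$, by (A). Its integral over a gap is $\int_a^b\kappa\d x+\mc D(a,b)$, by (A), (J) and \eqref{cost}.
\end{proof}

\section{Energy estimates}\label{sec3}
The following linear estimate will give both the uniqueness of transitions and the convergence of velocities. It combines two classical multipliers; see \cite[Section 3]{Riv}, and \cite{AESW} for the Goldstein--Taylor system. No condition is imposed on the front.

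\begin{lemma}\label{lyap}
Let $\ell$ be Lipschitz, with $\ell_0\le\ell\le L$ and $0\le\dot\ell<1$. Let $f,g$ be continuous in time with values in $L^2$ and satisfy, for $0<x<\ell(t)$,
\begin{equation}\label{lin}
f_t+f_x=\alpha(g-f)+h+F_+,\qquad g_t-g_x=\alpha(f-g)+h+F_-,\qquad \int_0^\ell(f+g)\d x=0,
\end{equation}
where $h=h(t)$ and $F=(F_+,F_-)$ are square integrable on bounded time intervals. Put
\begin{gather*}
\mc N:=\tfrac12(\|f\|^2+\|g\|^2),\qquad \mc T:=(1-\dot\ell)f_\ell^2+g_\ell^2+f_0^2+g_0^2,\\
\mc B:=\tfrac12\big[(1+\dot\ell)g_\ell^2-(1-\dot\ell)f_\ell^2\big].
\end{gather*}
Then there is a locally absolutely continuous function $\mc L$ such that $\frac12\mc N\le\mc L\le2\mc N$ and
\[
\dot{\mc L}+c(\mc L+\mc T+h^2)\le\mc B+C\big(\|F\|^2+(f_0-g_0)^2\big),
\]
where $c$ and $C$ depend only on $\nu$, $\ell_0$ and $L$.
\end{lemma}
\begin{proof}
Differentiating the constraint, we find
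\[
2\ell h=(1-\dot\ell)f_\ell-(1+\dot\ell)g_\ell-f_0+g_0-\int_0^\ell(F_++F_-)\d x,
\]
so $h^2\le C(\mc T+\|F\|^2)$. Integration along characteristics gives
\begin{equation}\label{Ndot}
\dot{\mc N}=\mc B-\alpha\|f-g\|^2+\tfrac12(f_0^2-g_0^2)+\int_0^\ell(fF_++gF_-)\d x .
\end{equation}

Let $\mc M:=\frac12\int_0^\ell(2x/\ell_0-1)(f^2-g^2)\d x$. The weight equals $-1$ at $x=0$ and is at least $1$ on the front. The same computation therefore yields
\[
\dot{\mc M}\le-\tfrac12\mc T+C\big(\mc N+|h|\sqrt{\mc N}+\|F\|^2\big)\le-\tfrac14\mc T+C_1(\mc N+\|F\|^2).
\]

The function $Z:=\int_0^x(f+g)$ vanishes at both ends, and
\[
Z_t=-(f-g)+f_0-g_0+2hx+\int_0^x(F_++F_-).
\]
We use it to test the equation $(f-g)_t+(f+g)_x=-\nu(f-g)+F_+-F_-$. Since $\|f+g\|^2+\|f-g\|^2=4\mc N$, the function $\mc K:=-\int_0^\ell Z(f-g)\d x$ satisfies
\[
\dot{\mc K}\le-4\mc N+C\|f-g\|\big(\sqrt{\mc N}+\sqrt{\mc T}\big)+C\sqrt{\mc N}\,\|F\| .
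\]
Hence $\dot{\mc K}+\dot{\mc M}/C_1\le-c(\mc N+\mc T)+C\|f-g\|^2+C\|F\|^2$, while $|\mc K|+|\mc M|\le C\mc N$. By \eqref{Ndot} and Young's inequality, $\mc L:=\mc N+\gamma(\mc K+\mc M/C_1)$ has the required properties for small $\gamma>0$.
\end{proof}

We now show that, near the equilibrium it leaves, a transition is determined by the position of its front. This is a cone property, in the spirit of the theory of inertial manifolds \cite{MPS}.

\begin{prop}\label{cone}
Let $\Phi$ be of class $C^1$ on a closed right neighbourhood of $\bar x$, with right derivative $\dot\Phi(\bar x)\le0$. There is $\delta>0$ with the following property. Consider two complete evolutions with the same load, the first of which is a transition. If their fronts satisfy $\lambda_1(t),\lambda_2(t)\in[\bar x,\bar x+\delta]$ for $t\le0$ and $\lambda_1(0)=\lambda_2(0)$, then the two evolutions coincide.
\end{prop}
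\begin{proof}
We work for $t\le0$ and may assume that the load $W$ is positive. Constants do not depend on $\delta$, and $o(1)$ denotes quantities which tend to zero uniformly as $\delta\to0$. Put $\bar\sigma:=\sigma(\bar x)$ and $y:=\lambda_1-\lambda_2$.

\emph{Step 1: the gradients are small.} By Lemma~\ref{hetero}, $W=\Phi(\bar x)+O(\delta)$. By \eqref{bounds}, or trivially for an equilibrium, $p_i,q_i=\bar\sigma+O(\delta)$. Hence $\partial_tu_i$ and $\dot\lambda_i$ are $O(\delta)$, so the functions $R$ and $t-\tau$ in \eqref{renewal} are $C\delta$-Lipschitz. The modulus of continuity $\varpi$ on $(-\infty,0]$ of the trace of $p_i$ is finite and satisfies
\[
\varpi(r)\le e^{-\nu\ell_0}\varpi(r)+C\delta r .
\]
Thus this trace is $C\delta$-Lipschitz. By \eqref{PQ} the time derivatives of $p_i,q_i$ are $O(\delta)$, and by \eqref{GT} so are the space derivatives.

\emph{Step 2: the equation for the difference.} Let $\zeta:=W/\lambda_1-W/\lambda_2$. For $0<x<\lambda_1(t)$ set
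\[
f:=p_1(t,x)-p_2(t,x\lambda_2/\lambda_1)-\zeta,\qquad g:=q_1(t,x)-q_2(t,x\lambda_2/\lambda_1)-\zeta .
\]
Since $\int_0^{\lambda_i}(p_i+q_i)\d x=2W$, these functions satisfy \eqref{lin} with $\ell=\lambda_1$, $h=-\dot\zeta$ and $f_0=g_0$. By Step 1, $|F|\le C\delta(|y|+|\dot y|)$. Moreover $h=W\dot y/\lambda_1^2+O(\delta)y$, so
\begin{equation}\label{ydot}
\dot y^2\le Ch^2+o(1)y^2 .
\end{equation}

\emph{Step 3: the boundary term.} On the $i$-th front, $p_i=(1+\dot\lambda_i)n_i$ and $q_i=(1-\dot\lambda_i)n_i$, where $n_i=\bar\sigma+O(\delta)$. By \eqref{jlaw}, the functions $\Gamma_i:=\sigma(\lambda_i)-n_i(1-\dot\lambda_i^2)^{1/2}$ satisfy $\Gamma_i\ge0$ and $\Gamma_i\dot\lambda_i=0$. Consequently $(\Gamma_1-\Gamma_2)\dot y\le0$.

Let $E:=\sqrt{\mc T}+|y|+|\dot y|$. We have $\frac12(f_\ell+g_\ell)=n_1-n_2-\zeta$, so $|n_1-n_2|\le CE$. On $[\bar x,\bar x+\delta]$ the function $\sigma(x)-W/x$ has derivative $\dot\Phi(\bar x)/\bar x+o(1)$. It follows that
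\begin{align*}
\tfrac12(f_\ell+g_\ell)&=\dot\Phi(\bar x)y/\bar x-(\Gamma_1-\Gamma_2)+o(1)E,\\
\tfrac12(f_\ell-g_\ell)&=\dot\lambda_1n_1-\dot\lambda_2n_2=\bar\sigma\dot y+o(1)E .
\end{align*}
With $k:=-\bar\sigma\dot\Phi(\bar x)/\bar x\ge0$ we obtain
\[
\mc B=-\tfrac12(f_\ell-g_\ell)(f_\ell+g_\ell)+o(1)\mc T\le2ky\dot y+o(1)E^2 .
\]

\emph{Step 4: conclusion.} By Lemma~\ref{lyap} and \eqref{ydot}, there is $c_0>0$, independent of small $\delta$, such that
\[
\frac{\mathrm d}{\mathrm dt}(\mc L-ky^2)+c_0(\mc L+\dot y^2)\le o(1)y^2 .
\]
We multiply by $e^{c_0t}$ and integrate. Since $\mc L$ and $y$ are bounded, $y(0)=0$ and $k\ge0$,
\[
\mc L(0)+c_0\int_{-\infty}^0e^{c_0t}\dot y^2\d t\le o(1)\int_{-\infty}^0e^{c_0t}y^2\d t\le o(1)\,\frac4{c_0^2}\int_{-\infty}^0e^{c_0t}\dot y^2\d t .
\]
The last inequality follows from $c_0\int e^{c_0t}y^2=-2\int e^{c_0t}y\dot y$. For small $\delta$ we conclude that $y=0$ on $(-\infty,0]$. Then $\dot{\mc L}\le-c_0\mc L$, and boundedness forces $\mc L=0$ there. For $t>0$ we apply Theorem~\ref{wellposed}.
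\end{proof}

This leads to the following regularity assumption:
\begin{itemize}
\item[(R)] for every $x\ge\ell_0$ there is $\delta>0$ such that on $[x,x+\delta]$ the function $\Phi$ is either of class $C^1$ or nondecreasing.
\end{itemize}
It holds for every piecewise $C^1$ toughness, and also under each of the conditions (K1), (K2), (K3) of \cite{Riv}, all of which make $\Phi$ nondecreasing.

\begin{cor}\label{local}
Assume {\rm(R)}. For every $\bar x\ge\ell_0$ there is $\delta>0$ such that:
\begin{itemize}
\item[(i)] up to sign and time translation, at most one transition starts from $\bar x$;
\item[(ii)] if there is a transition from $a\in[\bar x,\bar x+\delta)$ to $b$, then $\Phi<\Phi(a)$ on $(a,b)\cap[\bar x,\bar x+\delta]$.
\end{itemize}
\end{cor}
\begin{proof}
If $\Phi$ is nondecreasing on some $[\bar x,\bar x+\delta]$, no transition starts in $[\bar x,\bar x+\delta)$, by Lemma~\ref{hetero}. Otherwise Proposition~\ref{cone} applies. For (i), translate the two transitions so that at time $0$ their fronts are at the same point close to $\bar x$. For (ii), suppose that $\Phi(x)\ge\Phi(a)$ at some $x\in(a,b)$ with $x\le\bar x+\delta$. The transition reaches $x$ at a finite time, so it coincides with the stable equilibrium at $x$. This is absurd.
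\end{proof}

\section{Quasistatic limit}\label{sec4}
\subsection{Characterisation of the limit debonding fronts}
We first make no assumption on the toughness beyond the standing ones.

\begin{thm}\label{general}
Assume {\rm(H)}, and let $\ell^{\eps_n}\to\ell$ pointwise, with $\eps_n\to0$. Then $\ell$ is a quasistatic evolution with transitions, starting from $\ell_1$ and with loading $w$.
\end{thm}
\begin{proof}
Condition (S) is part of Theorem~\ref{known}. The derivatives of the loadings $w^\eps(\eps\,\cdot)$ tend to zero in $L^2(0,T/\eps)$. So $\ell_{\eps_n}\to\tilde\ell$ locally uniformly by Theorem~\ref{wellposed}, and $\ell\ge\ell_1$ on $(0,+\infty)$. If $\sup\ell=\ell_1$ we take $S_\ell=\{\ell_1\}$.

Otherwise, for $y\in(\ell_1,\sup\ell)$ and large $n$, let $t_n(y)$ be the first time at which $\ell_{\eps_n}=y$. Then $t_n(y)\to+\infty$, and $\eps_nt_n(y)\to\theta(y)$ if $\theta$ is continuous at $y$. Let $D$ be a countable dense set of such continuity points. By Lemma~\ref{compact} and a diagonal argument we may assume that, for each $y\in D$, the translates of $(u_{\eps_n},\ell_{\eps_n})$ by $t_n(y)$ converge to a complete evolution with load $w(\theta(y))$. Let $a_y\le y\le b_y$ be the limits of its front at $\mp\infty$.

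Monotonicity of the fronts has three consequences. First, $a_y\ge\tilde\ell(s)$ for all $s$, so $a_y\ge\ell_1$. Second, $\ell(t)\le a_y$ for $0<t<\theta(y)$ and $\ell(t)\ge b_y$ for $t>\theta(y)$. Third, let $y<y'$ be in $D$. If $t_n(y')-t_n(y)$ has a bounded subsequence, the two limits are translates of each other; otherwise $b_y\le a_{y'}$. Hence the intervals $(a_y,b_y)$ are equal or disjoint. We remove them from the closure of $[\ell_1,\sup\ell)$ and obtain an admissible set $S_\ell$ satisfying (J).

To prove (A), let $x\in S_\ell$ with $x<\sup\ell$. For $y\in D$ with $y>x$ we have $x\le a_y\le y$, and $|w(\theta(y))|\le\Phi(a_y)$ by Lemma~\ref{hetero}. Letting $y\searrow x$ gives $|w(\theta(x))|\le\Phi(x)$. Suppose that the inequality is strict. Then for some $\delta>0$
\begin{equation}\label{strict}
|w(\theta(y))|<\Phi(z)\qquad\text{for all }y,z\in[x,x+\delta].
\end{equation}
By Lemma~\ref{hetero}, the limit associated with any $y\in D\cap(x,x+\delta)$ is an equilibrium. So the modified energy at time $t_n(y)$ tends to zero. Take two such points $y<y'$ and write \eqref{balance} between $t_n(y)$ and $t_n(y')$. The last term tends to zero by \eqref{bordo}. In the preceding one we substitute $z=\ell_{\eps_n}(t)$ and use dominated convergence. We find
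\[
0\le\int_y^{y'}\frac{w(\theta(z))^2-\Phi(z)^2}{2z^2}\d z,
\]
which contradicts \eqref{strict}.
\end{proof}

By Proposition~\ref{atomic}, the defect measure $\mu$ of \cite[Proposition 4.7]{Riv} is thus purely atomic. On $(0,+\infty)$ it coincides with $\sum\mc D(a,b)\,\delta_{\theta(a)}$, the sum running over the gaps of $S_\ell$.

\subsection{Convergence of the whole family}
A \emph{track} from $\ell_1$ is an unbounded admissible set with minimum $\ell_1$ on which $\Phi$ is nondecreasing. If $|w|$ is nondecreasing and unbounded, then $S_\ell$ is a track, by (S) and (A).

\begin{lemma}\label{compare}
Assume {\rm(R)}. Let $S$ be a track from $\ell_1$, and let $S'$ be admissible, with $\min S'=\ell_1$ and $\sup S'=X\le+\infty$. Then either $S'=S\cap[\ell_1,X]$, or there are a gap $(a,b)$ of $S$ and a point $y\in S'\cap(a,b)$ such that
\[
y<X,\qquad a\in S',\qquad \Phi(y)<\Phi(a)=\max_{S'\cap[\ell_1,y]}\Phi .
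\]
\end{lemma}
\begin{proof}
Let $\bar x$ be the supremum of those $x\le X$ for which $S$ and $S'$ agree on $[\ell_1,x]$. We may assume that $\bar x$ is finite. Suppose that $\bar x$ lies in a gap $(a,b)$ of one of the two sets. Then $a$ is also the left end of a gap of the other. By Corollary~\ref{local}(i) the two gaps coincide, against the definition of $\bar x$. So $\bar x\in S\cap S'$, and we are done if $\bar x=X$.

Otherwise take $\delta<X-\bar x$ as in Corollary~\ref{local}, and put
\[
I:=[\bar x,\bar x+\delta],\qquad M:=\Big\{y\in I\ \Big|\ \Phi(y)=\max_{[\bar x,y]}\Phi\Big\}.
\]
By Corollary~\ref{local}(ii), no point of $M$ lies in a gap of either set, so $M\subset S\cap S'$. Conversely, let $y\in S\cap I$ and $z\in[\bar x,y]$. If $z\in S$, then $\Phi(z)\le\Phi(y)$. If $z$ lies in a gap $(a,b)$ of $S$, then $\Phi(z)<\Phi(a)\le\Phi(y)$. Hence $S\cap I=M\subset S'$.

By the definition of $\bar x$, some $y\in S'\cap I$ lies in a gap $(a,b)$ of $S$, and then $a\in M$. We have $\Phi\le\Phi(\bar x)$ on $S'\cap[\ell_1,\bar x]$, $\ \Phi\le\Phi(a)$ on $[\bar x,a]$, and $\Phi<\Phi(a)$ on $(a,y]$. This is the second alternative.
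\end{proof}

Given a track $S$, we define the load--length curves
\[
\Lambda^-(W):=\min\{x\in S\mid\Phi(x)\ge W\},\qquad \Lambda^+(W):=\inf\{x\in S\mid\Phi(x)>W\}.
\]
They are the left and right continuous versions of one nondecreasing function, so they differ for at most countably many $W$. Our condition on the loading is:
\begin{itemize}
\item[(N)] if $|w(t)|<w_*(t)$, then $w_*(t)\ne\Phi(a)$ for every gap $(a,b)$ of $S$.
\end{itemize}

\begin{thm}\label{main}
Assume {\rm(R)}. There is exactly one track $S$ from $\ell_1$, and $\Lambda^\pm$ are finite. If {\rm(H)} and {\rm(N)} hold, then for every $t>0$
\begin{equation}\label{sandwich}
\Lambda^-(w_*(t))\le\liminf_{\eps\to0^+}\ell^\eps(t)\le\limsup_{\eps\to0^+}\ell^\eps(t)\le\Lambda^+(w_*(t)).
\end{equation}
Whenever the two bounds have a common value $\ell(t)$, the whole family satisfies $\ell^\eps(t)\to\ell(t)$ and \eqref{convu}.
\end{thm}
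\begin{proof}
Apply Theorem~\ref{general} with initial length $\ell_1$, zero initial data and loading $w(t)=t$. This gives a track $S$, on which $\Phi$ is unbounded by (S). It is unique, because the second alternative of Lemma~\ref{compare} is impossible when $S'$ is a track.

Now assume (H) and (N), and let $\ell$ be a pointwise limit of $\ell^{\eps_n}$. We apply Lemma~\ref{compare} to $S'=S_\ell$. Suppose that the second alternative holds, and let $t=\theta(y)$. By (A),
\[
|w(t)|=\Phi(y)<\Phi(a)=|w(\theta(a))|\le w_*(t).
\]
For $s<t$ we have $\ell^+(s)\in S_\ell\cap[\ell_1,y]$, so $|w(s)|\le\Phi(a)$ by (S). Thus $w_*(t)=\Phi(a)$, against (N). Therefore $S_\ell=S\cap[\ell_1,\sup\ell]$.

Fix $t>0$. For $s<t$ we have $|w(s)|\le\Phi(\ell^+(s))\le\Phi(\ell^-(t))$, whence $\ell^-(t)\ge\Lambda^-(w_*(t))$. If $x\in S$ and $x<\ell^+(t)$, then $\theta(x)\le t$, and so $\Phi(x)\le w_*(t)$ by (A). Hence $\ell^+(t)\le\Lambda^+(w_*(t))$. As $\ell$ was an arbitrary limit, \eqref{sandwich} follows. If the two bounds agree, every limit is continuous at $t$, and Theorem~\ref{known} gives \eqref{convu}.
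\end{proof}

\begin{rmk}
Condition (N) is void if $|w|$ is nondecreasing. It is also void if $\Phi$ is nondecreasing, since then $S=[\ell_1,+\infty)$. For strictly increasing $\Phi$ we get
\begin{equation}\label{explicit}
\ell(t)=\Phi^{-1}\big(\max\{w_*(t),\Phi(\ell_1)\}\big)\qquad\text{for all }t>0,
\end{equation}
so Theorem~\ref{main} contains the main result of \cite{Riv}.

In general, $w_*$ takes countably many values on $\{|w|<w_*\}$. If $w(0)=0$, condition (N) therefore holds for all but countably many multiples of $w$. In this case both bounds in \eqref{sandwich} are attained, at any given $t$ with $w_*(t)>0$, by suitable families $w^\eps\to w$. This follows by a diagonal argument from the loadings $(1\pm\delta)w$.
\end{rmk}

\subsection{Convergence of the velocities}
For a limit front, $\dot\ell$ denotes the pointwise derivative, and $D^s\ell$ is the singular part of the distributional derivative $D\ell$.

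\begin{thm}\label{velocity}
Assume {\rm(H)}, with $w^\eps\to w$ strongly in $H^1(0,T)$ for all $T>0$, and let $\ell^{\eps_n}\to\ell$ pointwise. Suppose that $\dot\Phi>0$ a.e., or that $\frac{\mathrm d}{\mathrm dt}|w|>0$ a.e. Then
\[
\limsup_{n\to+\infty}\int_K|\dot\ell^{\eps_n}-\dot\ell|\d t\le D^s\ell(K)\qquad\text{for every compact }K\subset(0,+\infty).
\]
In particular, if $\dot\Phi>0$ a.e., the whole family $\ell^\eps$ converges in $W^{1,1}_{\rm loc}(0,+\infty)$.
\end{thm}
\begin{proof}
We claim that for almost every $t_0>0$
\begin{equation}\label{claim}
\limsup_{n\to+\infty}\int_{t_0}^{t_0+r}|\dot\ell^{\eps_n}-\dot\ell(t_0)|\d t=o(r)\qquad\text{as }r\to0^+ .
\end{equation}
Granting this, any weak$^*$ limit of the measures $|\dot\ell^{\eps_n}-\dot\ell|\d t$ on $(0,+\infty)$ is singular. It is bounded by $D\ell+\dot\ell\d t$, hence by $D^s\ell$, and the inequality follows. If $\dot\Phi>0$ a.e., then $\Phi^{-1}$ is locally absolutely continuous, and so is the limit \eqref{explicit}. This gives the last assertion.

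\emph{Step 1: choice of $t_0$.} The claim is clear if $\dot\ell(t_0)=0$. Let $V:=\dot\ell(t_0)>0$, $\bar x:=\ell(t_0)$ and $\bar\sigma:=\sigma(\bar x)$. Then $\bar x\in S_\ell$ and $\theta(\bar x)=t_0$. By (A) and symmetry, we may assume $w(t_0)=\Phi(\bar x)$.

Recall that $\dot\ell=0$ a.e.\ on the preimage of a null set. Discarding a null set of times, we may thus assume that $\bar x$ is a Lebesgue point of $\dot\Phi$, with value $k$. We may also assume that $t_0$ is an $L^2$ Lebesgue point of $\dot w$, with value $\omega$, and is not isolated in $\{|w|=\Phi(\ell)\}$. Then $\omega=kV$, and under either hypothesis we may assume $k>0$. From now on constants may depend on $t_0$, but not on $r$ or $n$.

We write $\eps=\eps_n$ and work with the unscaled evolution on $J:=[t_0/\eps,(t_0+r)/\eps]$. Let $\lambda:=\ell_\eps$ be its front and $v(t):=w^\eps(\eps t)$ its loading. For small $r$, and $n$ large depending on $r$, we have $\eps\le r$ and $|\lambda-\bar x|+|v-\Phi(\bar x)|\le Cr$ on $J$. Set
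\[
z:=\dot\lambda-\eps V,\qquad \rho:=|\dot v-\eps\omega|+\eps^{-1}(\dot v-\eps\omega)^2+|\dot\Phi(\lambda)-k|\dot\lambda+r(\dot\lambda+\eps).
\]
By strong convergence of the loadings and the choice of $t_0$, $\limsup_n\int_J\rho=o(r)$. The integral in \eqref{claim} equals $\int_J|z|$.

\emph{Step 2: subtracting the steady motion.} Let $d:=(\omega-\bar\sigma V)/\bar x$. Define polynomials $\pi_\pm(\xi)$ by
\[
\pi_+-\pi_-=2\omega-2\bar xd\,\xi,\qquad \dot\pi_++\dot\pi_-=-\nu\bar x(\pi_+-\pi_-),\qquad\int_0^1(\pi_++\pi_-)\d\xi=0 .
\]
They satisfy $\pm\dot\pi_\pm/\bar x=\pm\alpha(\pi_--\pi_+)-d$. Hence
\[
f:=p-v/\lambda-\eps\pi_+(x/\lambda),\qquad g:=q-v/\lambda-\eps\pi_-(x/\lambda)
\]
solve \eqref{lin}, with $|F|\le C\eps(r+\dot\lambda)$, $\ f_0-g_0=2(\dot v-\eps\omega)$ and
\[
h=\eps d-\frac{\mathrm d}{\mathrm dt}\frac v\lambda=\frac v{\lambda^2}z-\frac{\dot v-\eps\omega}\lambda+O(\eps r).
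\]
Lemma~\ref{lyap} then gives
\begin{equation}\label{Lz}
\dot{\mc L}+c(\mc L+\mc T+z^2)\le\mc B+C\eps\rho .
\end{equation}

\emph{Step 3: the boundary term.} Put
\[
A:=\frac v\lambda+\frac\eps2\big(\pi_+(1)+\pi_-(1)\big),\qquad m:=\eps\bar\sigma V,\qquad Y:=A-\sigma(\lambda),\qquad\Gamma:=\sigma(\lambda)-j\ge0 .
\]
Then $f_\ell=p_\ell-A-m$ and $g_\ell=q_\ell-A+m$. By \eqref{GT} and \eqref{jlaw}, $j(p_\ell-q_\ell)=2\sigma(\lambda)^2\dot\lambda$. Expanding the squares, we get
\[
\mc B=\dot\lambda\big(A^2-\sigma(\lambda)^2+m^2\big)-2m(A-j)=Y\big[(A+\sigma(\lambda))\dot\lambda-2m\big]-2m\Gamma+m^2\dot\lambda .
\]
The square bracket equals $2\bar\sigma z+O(\rho)$. Moreover $Y$ differs from $(v-\Phi(\lambda))/\lambda$ by a constant, and $\omega=kV$. Hence $\dot Y=-kz/\bar x+O(\rho)$. We now set
\[
H:=\Big(\eps^2+\mc L+\frac{\bar\sigma\bar x}kY^2\Big)^{1/2},\qquad \mc I:=\mc L+\mc T+z^2+\eps\Gamma .
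\]
Since $\eps+|Y|\le CH$, inequality \eqref{Lz} becomes $2H\dot H+c\,\mc I\le CH\rho$. By \eqref{convu}, $H(t_0/\eps)\to0$. Dividing by $H$ and integrating, we obtain
\begin{equation}\label{IH}
\limsup_{n\to+\infty}\int_J\frac{\mc I}H\d t=o(r).
\end{equation}

\emph{Step 4: conclusion.} From $j=(1-\dot\lambda)(f_\ell+A+m)$ and $\dot\lambda\le|z|+\eps V$ we get
\[
\dot\lambda+|A-j|\le C(\eps+\sqrt{\mc I}).
\]
Where $\dot\lambda>0$, \eqref{jlaw} gives $\big||j|-\sigma(\lambda)\big|\le C\dot\lambda$. As $A>0$, it follows that $|Y|\le|A-j|+C\dot\lambda$. Where $\dot\lambda=0$, we use instead $|Y|\le|A-j|+\Gamma$ and $|z|\Gamma=\eps V\Gamma\le V\mc I$. In both cases $|z|H\le C(\eps\sqrt{\mc I}+\mc I)$. Since $H\ge\eps$ and $|J|=r/\eps$,
\[
\int_J|z|\d t\le C\int_J\Big(\sqrt{\frac{\eps\mc I}H}+\frac{\mc I}H\Big)\d t\le C\Big(r\int_J\frac{\mc I}H\d t\Big)^{1/2}+C\int_J\frac{\mc I}H\d t .
\]
Together with \eqref{IH}, this proves \eqref{claim}.
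\end{proof}

\begin{rmk}\label{weakload}
Weak convergence of the loadings is not enough. Take $\kappa=1/2$, $\ell_0=1$, $u_0=1-x$ and $u_1=0$. For the loading $w_k(t)=1+t+k^{-1}\sin kt$, the limit front is $w_k$ itself. By Theorem~\ref{velocity} we can choose $\eps_k\to0$ such that, with $w^{\eps_k}=w_k$, one has $\dot\ell^{\eps_k}-1-\cos kt\to0$ in $L^1(1,2)$. Then (H) holds with $w(t)=1+t$, but $\dot\ell^{\eps_k}$ does not converge in $L^1(1,2)$.
\end{rmk}

\subsection{A Lipschitz toughness with no quasistatic limit}
Let $\ell_0=1$ and $0<\nu\le\eta$, where $\eta$ is a small absolute constant fixed in Lemma~\ref{stairs} below. Consider points $1+\eta\ge e_0>e_1>\cdots$ tending to $1$, whose distances $h_n:=e_{n-1}-e_n$ satisfy $|h_{n-1}/h_n-1|\le1/50$. The $n$-th \emph{step} $[e_n,e_{n-1})$ consists of the \emph{ramp} $[e_n,e_n+\eta h_n)$ and the \emph{plateau} $[e_n+\eta h_n,e_{n-1})$. The associated \emph{staircase} is the Lipschitz function $\sigma$ with $\sigma(1)=1$, slope $-2/(3\eta)$ on the ramps and slope $0$ elsewhere. The toughness is $\kappa=\sigma^2/2$.

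We have $\sigma(e_n)=1-\frac23(e_n-1)$. For small $\eta$, the function $\Phi$ is strictly decreasing on ramps and strictly increasing on plateaux, and $\Phi(e_n)<\Phi(e_{n-1})$. The next lemma shows that a front released at $e_n$ nevertheless overshoots $e_{n-1}$.

\begin{lemma}\label{stairs}
If $\eta$ is small enough, the following holds for every staircase. Consider a transition from $a=e_n+\eta sh_n$ to $b$, where $n\ge2$ and $0\le s<1$. If $s\ge0.251$, then $b$ lies on the $n$-th plateau. If $s\le0.249$, then $b$ lies on the $(n-1)$-th plateau.
\end{lemma}
\begin{proof}
We take the load positive. Constants in this proof are absolute. Let $h=h_n$ and $h'=h_{n-1}$, and let $\sigma_1,\sigma_2$ be the values of $\sigma$ on the two plateaux. Thus
\[
\sigma(a)-\sigma_1=\tfrac23(1-s)h,\qquad\sigma_1-\sigma_2=\tfrac23h' .
\]
Both $a$ and all values of $\sigma$ are $1+O(\eta)$. Since $\Phi(b)\ge\Phi(a)$, we have $b>e_n+\eta h$.

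\emph{Upper bounds.} Where $\dot\ell>0$, relations \eqref{jlaw}, \eqref{reflect} and \eqref{bounds} give
\[
\dot\ell\le\frac{\sigma(a)-\sigma(\ell)}{\sigma(\ell)}\le C\eta,\qquad j\ge\sigma(\ell)-\dot\ell^2 .
\]
By \eqref{entropy}, while $\sigma(\ell)\ge\sigma_i$ we therefore have
\begin{equation}\label{shave}
-\dot{\mc H}_{\sigma_i}\ge(1-C\eta)\min\{2\dot\ell,\ \dot\ell+\sigma(\ell)-\sigma_i\},\qquad i=1,2 .
\end{equation}
If $b\ge e_{n-1}$, the case $i=1$ yields $(1-C\eta)h\le\mc H_{\sigma_1}(-\infty)=\frac43a(1-s)h$. This is false for $s\ge0.251$ and small $\eta$, which proves the first claim.

On the $n$-th plateau $\dot\ell\le\frac23(1+C\eta)h$, so $\sigma_1-\sigma_2\ge0.97\,\dot\ell$. If $b\ge e_{n-2}$, then \eqref{shave} with $i=2$ yields
\[
(1-C\eta)(1.97\,h+h')\le\mc H_{\sigma_2}(-\infty)\le\tfrac43a(h+h').
\]
This is false for small $\eta$, because $h'\le1.02\,h$. Hence $b<e_{n-2}$ for every $s$.

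\emph{Lower bound.} Translate time so that $\ell(0)=e_n+\eta h$. The functions $\bar p:=\sigma(a)-p$ and $\bar q:=\sigma(a)-q$ are nonnegative, agree at $x=0$, and solve the differential equations in \eqref{GT}. Their mass is
\[
\int_0^\ell(\bar p+\bar q)\d x=2\sigma(a)(\ell-a),
\]
which is at most $2\eta h$ at time $0$ and at most $5h$ at all times. For $0<t<2$ we have $\tau(t)<0$. So the characteristic reaching the front at time $t$ can be followed back to time $0$, with at most one reflection, at $x=0$. Integrating along these characteristics,
\[
\int_0^2\bar p_\ell\,(1-\dot\ell)\d t\le2\eta h+\alpha\int_0^2\!\!\int_0^\ell(\bar p+\bar q)\d x\d t\le C\eta h .
\]
On the other hand, for $t>0$, \eqref{reflect} gives
\[
\frac{\dot\ell}{1-\dot\ell}=\frac{(p_\ell^2-\sigma(\ell)^2)_+}{2\sigma(\ell)^2}\ge p_\ell-\sigma(\ell)\ge\tfrac23(1-s)h-\bar p_\ell .
\]
Therefore $\ell(2)-\ell(0)\ge\big(\frac43(1-s)-C\eta\big)h$. For $s\le0.249$ and small $\eta$ this exceeds $(1-\eta)h+\eta h'$, so the front enters the $(n-1)$-th plateau.
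\end{proof}

\begin{thm}\label{counter}
Let $\ell_0=1$ and $0<\nu\le\eta$. Take the data $w^\eps(t)=1+t$, $u_0^\eps(x)=1-x$ and $u_1^\eps=0$. There are a staircase and times $0<t'<t''$ such that, for every $t\in[t',t'']$, the family $\ell^\eps(t)$ has no limit as $\eps\to0^+$. The toughness is Lipschitz and satisfies {\rm(R)} at every point except $x=1$.
\end{thm}
\begin{proof}
\emph{Step 1: parity.} The initial state is a stable equilibrium, so $\ell_1=1$. For any limit front $\ell$, the set $S_\ell$ is a track. If it contains a point of a ramp, a gap starts at that point, because $\Phi$ is nondecreasing on $S_\ell$. If it contains a point of a plateau, it contains the rest of the plateau with its right endpoint, by Lemma~\ref{hetero}. By Lemma~\ref{stairs}, $e_n\in S_\ell$ thus implies $e_{n-2}\in S_\ell$ for $n\ge2$.

Call $\ell$ \emph{even} or \emph{odd} if $S_\ell$ contains some $e_n$ with $n\ge2$ of that parity. Choose $t',t''$ with $\Phi(e_2)<1+t'<1+t''<\Phi(e_1)$. By (A), (J) and Lemma~\ref{stairs},
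\begin{equation}\label{parity}
\ell(t')\ge e_1+\eta h_1\ \text{ if $\ell$ is even},\qquad \ell(t'')\le e_1\ \text{ if $\ell$ is odd}.
\end{equation}

\emph{Step 2: prescribing the parity.} Fix the reference staircase given by $e_n=1+1/(n+N)$, with $N$ large. Call a staircase \emph{regular} if it agrees with the reference one near $x=1$ and on $[e_3,+\infty)$. We claim that a regular staircase can be changed in an arbitrarily small interval $[1,1+\delta]$ into a regular one having a limit front of prescribed parity.

Let $\ell$ be a limit front of the given staircase, along a sequence $\eps_k$. Near $1$ the step containing $x$ has length $O((x-1)^2)$, so $\Phi(x)>\Phi(1)$ there. By Lemma~\ref{hetero} no gap starts at $1$. Hence $S_\ell$ has points $x>1$ arbitrarily close to $1$, and for them $\theta(x)=\Phi(x)-1>0$. No ramp is contained in $S_\ell$, so $\ell$ has jump times $t>0$ with $a:=\ell^-(t)>1$ arbitrarily close to $1$. By (A), $\Phi$ is constant on $S_\ell\cap[a,\ell^+(t))$. Thus $a$ is not on a plateau, and we can write $a=e+\eta sh$, where $[e,e+h)$ is a step and $0\le s<1$.

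If $|s-\frac14|\ge0.001$ we keep this step. Otherwise we lengthen it to $[e,e+1.01h)$, which turns $s$ into $s/1.01<0.249$. We then divide what is left of the $1000$ steps to its right into either $1000$ or $1001$ equal steps. If $a$ is close enough to $1$, both choices give regular staircases, and they differ from the given one only in $[e+\eta h,1+\delta]$.

By uniqueness, the fronts $\ell^{\eps_k}$ are unaffected until they reach $e+\eta h>a$. A subsequence of the new fronts therefore has a limit $\hat\ell$ with $\hat\ell^-(t)=a$, so $a\in S_{\hat\ell}$. By Lemma~\ref{stairs}, $S_{\hat\ell}$ contains the right endpoint of the step of $a$ or of the next one. Which of the two cases occurs is decided by the new value of $s$ alone. The index of this endpoint differs by one between our two choices, and the claim follows.

\emph{Step 3: iteration.} By Step 2 and \eqref{parity}, we can construct inductively regular staircases $\sigma_k$, numbers $\eps_k<1/k$ and numbers $\delta_k\searrow0$ as follows. The front corresponding to $\sigma_k$ satisfies
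\[
\ell^{\eps_k}(t')>e_1+\tfrac23\eta h_1\ \text{ for even }k,\qquad\ell^{\eps_k}(t'')<e_1+\tfrac13\eta h_1\ \text{ for odd }k .
\]
The number $\delta_k$ is so small that this inequality persists for every staircase equal to $\sigma_k$ on $[1+\delta_k,+\infty)$. Such a choice is possible by Theorem~\ref{wellposed}, as staircases are uniformly Lipschitz. Finally, $\sigma_{k+1}=\sigma_k$ on $[1+\delta_k,+\infty)$.

The limit of $\sigma_k$ is a staircase for which all these inequalities hold. By monotonicity of the fronts, $\limsup_\eps\ell^\eps(t)-\liminf_\eps\ell^\eps(t)\ge\eta h_1/3$ for every $t\in[t',t'']$.
\end{proof}

\section{Conclusions}
Friction makes every limit evolution quasistatic away from its jumps, whatever the shape of a locally Lipschitz toughness. Inertia survives only inside the jumps, where Lemma~\ref{stairs} shows that it can carry the front past strictly stable positions. For a piecewise $C^1$ toughness this effect is encoded in a single load--length curve. For a Lipschitz one, irregularity at one point can make the macroscopic response oscillate as the loading rate vanishes.

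Two cases are not settled here. For loadings which violate (N), we obtain only the description of Theorem~\ref{general}. Discontinuous toughnesses, such as those of \cite{DMC,LBDM}, are not covered, since Lemma~\ref{compact} uses the continuity of the reflection law.

\begin{thebibliography}{99}
\bibitem{Ago} V.~Agostiniani, \emph{Second order approximations of quasistatic evolution problems in finite dimension}, Discrete Contin. Dyn. Syst. 32 (2012), 1125--1167.
\bibitem{AESW} A.~Arnold, A.~Einav, B.~Signorello and T.~W\"ohrer, \emph{Large time convergence of the non-homogeneous Goldstein--Taylor equation}, arXiv:2007.11792.
\bibitem{DMLN} G.~Dal Maso, G.~Lazzaroni and L.~Nardini, \emph{Existence and uniqueness of dynamic evolutions for a peeling test in dimension one}, J. Differential Equations 261 (2016), 4897--4923.
\bibitem{DMC} P.-E.~Dumouchel, J.-J.~Marigo and M.~Charlotte, \emph{Dynamic fracture: an example of convergence towards a discontinuous quasistatic solution}, Contin. Mech. Thermodyn. 20 (2008), 1--19.
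\bibitem{LBDM} G.~Lazzaroni, R.~Bargellini, P.-E.~Dumouchel and J.-J.~Marigo, \emph{On the role of kinetic energy during unstable propagation in a heterogeneous peeling test}, Int. J. Fract. 175 (2012), 127--150.
\bibitem{LazNar} G.~Lazzaroni and L.~Nardini, \emph{On the quasistatic limit of dynamic evolutions for a peeling test in dimension one}, J. Nonlinear Sci. 28 (2018), 269--304.
\bibitem{MRT} E.~Maggiorelli, F.~Riva and E.~G.~Tolotti, \emph{A free boundary approach to the quasistatic evolution of debonding models}, arXiv:2503.17023.
\bibitem{MPS} J.~Mallet-Paret and G.~R.~Sell, \emph{Inertial manifolds for reaction diffusion equations in higher space dimensions}, J. Amer. Math. Soc. 1 (1988), 805--866.
\bibitem{RivCD} F.~Riva, \emph{A continuous dependence result for a dynamic debonding model in dimension one}, Milan J. Math. 87 (2019), 315--350; arXiv:1903.01251.
\bibitem{Riv} F.~Riva, \emph{On the approximation of quasistatic evolutions for the debonding of a thin film via vanishing inertia and viscosity}, J. Nonlinear Sci. 30 (2020), 903--951. Statement numbers refer to the preprint arXiv:1906.09800 of June 2019.
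\bibitem{RivCoh} F.~Riva, \emph{From cohesive to brittle debonding: the quasistatic framework}, arXiv:2512.12261.
\bibitem{RivNar} F.~Riva and L.~Nardini, \emph{Existence and uniqueness of dynamic evolutions for a one-dimensional debonding model with damping}, J. Evol. Equ. 21 (2021), 63--106; arXiv:1810.12006.
\bibitem{RSS1} F.~Riva, G.~Scilla and F.~Solombrino, \emph{The notions of Inertial Balanced Viscosity and Inertial Virtual Viscosity solution for rate-independent systems}, arXiv:2109.01562.
\bibitem{RSS2} F.~Riva, G.~Scilla and F.~Solombrino, \emph{Inertial Balanced Viscosity (IBV) solutions to infinite-dimensional rate-independent systems}, arXiv:2306.12248.
\bibitem{ScilSol} G.~Scilla and F.~Solombrino, \emph{A variational approach to the quasistatic limit of viscous dynamic evolutions in finite dimension}, arXiv:1805.11389.
\end{thebibliography}

\end{document}
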